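# How to Fit the Median Curve, and When You Cannot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fitting a Bézier curve of fixed degree $m$ to $n$ unordered points in $\mathbb R^d$, so as to minimize the sum of Euclidean distances or squared distances. Har-Peled left the fitting of Bézier curves and splines open in 2006. We give a $(1+\varepsilon)$-approximation in time $(n+n^{\lfloor (m-3)/2\rfloor})\,\mathrm{poly}(\log\Delta,1/\varepsilon)$, where $\Delta\ge n$ bounds the spread of the points. This is near-linear up to degree six, although no coreset exists from degree five on. We also obtain near-linear time for ellipses, for graphs of polynomials of any fixed degree, and for Bézier curves of any fixed degree with bounded speed ratio.

For unrestricted Bézier curves, no fixed exponent of $n$ suffices for all degrees, unless a fixed exponent suffices for finding cliques of every constant size. This holds in the plane, on a polynomial grid, and for polynomial approximation factors. The same is true for quartic splines as the number of pieces grows.

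## 1. Introduction

Suppose that a set $P$ of $n$ points was sampled, with noise, from a curve that we wish to recover. The two standard objectives are the sum of the distances from the points to the curve (*$L_1$-fitting*) and the sum of their squares (*$L_2$-fitting*). The points come with no order and no parameter values, and the resulting problems are not convex. In practice they are attacked by local iteration; see [BP02] for Bézier curves, [GGS94] for ellipses, and [BBS87] for orthogonal distance regression. These methods have no global guarantee.

Har-Peled [Har07] gave a $(1+\varepsilon)$-approximation in $O(n+\mathrm{poly}(\log n,1/\varepsilon))$ time for spheres, cylinders, and other shapes whose distance function is expressed by the square root of a polynomial. He asked whether Bézier curves or splines can be handled as well. Their distance functions involve roots of high-degree polynomials, and his linearization does not apply.

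Most later work is based on *coresets*, which are small weighted subsets that approximate the price of every shape. Langberg and Schulman [LS10] and Feldman and Langberg [FL11] construct them by sensitivity sampling. Varadarajan and Xiao [VX12] showed that small coresets for the maximum distance yield small coresets for the sum. This route alone cannot answer the question: quintic curves have no coresets even for equally spaced points on a line (Section 2.2). Coresets also fail for two slabs in $\mathbb R^3$ [Har04], but there bounded integer coordinates restore them [EV05]. For Bézier curves, including cubics, we know of no earlier guarantee better than the $(n/\varepsilon)^{O(md)}$ time of a general-purpose search.

**Our results.** Let $\widetilde O(\cdot)$ hide a polynomial in $\log\Delta$ and $1/\varepsilon$. The following hold for both $L_1$- and $L_2$-fitting.

- **Bézier curves.** The best curve of degree $m$ can be $(1+\varepsilon)$-approximated in $\widetilde O(n+n^{\lfloor(m-3)/2\rfloor})$ time (Theorem 6.2). The exponent does not depend on the dimension, and it is one for $m\le 6$.
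- **Coresets.** Polynomial curves have coresets of size $\widetilde O(1)$ exactly when $m\le4$. Such coresets also exist for ellipses and for graphs of polynomials of any fixed degree (Theorems 6.3 and 6.4).
- **Curves of bounded speed ratio.** For every fixed degree, near-linear time suffices if the speed of the curve varies by a bounded factor (Theorem 6.5).
- **Hardness.** Assuming that cliques of every fixed size cannot be found with one common exponent, the exponent must grow with the degree. It must also grow with the number of pieces of a quartic spline (Theorem 7.4).

The algorithm rests on one geometric fact. A small sample misjudges a curve only near a *gap*, where two hairpin turns of the curve face each other. A curve of degree $m\ge3$ has at most $\lfloor(m-3)/2\rfloor$ separate gaps. We guess their locations and use precomputed coresets everywhere else. The lower bound uses the positions of the gaps as variables.

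**Comment on the spread.** Unlike the bounds of [Har07], ours depend on $\log\Delta$. For integer input, this is a polynomial dependence on the number of bits per coordinate. For coresets, some dependence on the spread is necessary already for cubics (Remark 6.6).

**Paper organization.** Section 2 states the problem. Section 3 proves the main geometric lemma. Section 4 reduces the input to small instances, and Section 5 solves them. The main result and its applications are in Section 6, and the lower bound is in Section 7. We conclude in Section 8.

## 2. Preliminaries

### 2.1. Problem Statement

Throughout, $d$, $m$ and $z\in\{1,2\}$ are constants. The input $P$ is a multiset of $n$ points in $\mathbb R^d$. We scale it so that distinct points are at distance between $1$ and $\Delta$, and we assume $\Delta\ge\max(n,4)$. The *price* of a shape $\gamma$ for a weighted set $S$ is
$$\nu_S(\gamma)=\sum_{p\in S}w_p\,\mathrm{dist}(p,\gamma)^z .$$
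The points of $P$ have weight one. A weighted subset $S\subseteq P$ is an *$\varepsilon$-coreset* for a family $\mathcal F$ if $|\nu_S(\gamma)-\nu_P(\gamma)|\le\varepsilon\nu_P(\gamma)$ for all $\gamma\in\mathcal F$. Here $0<\varepsilon<1/4$.

We seek $\gamma\in\mathcal F$ of price at most $(1+\varepsilon)\inf_{\mathcal F}\nu_P$. If the infimum is zero, it need not be attained, and we return a shape of price below any prescribed positive threshold.

A *polynomial curve of degree $m$* is a map $\gamma:\mathbb R\to\mathbb R^d$ whose coordinates are polynomials of degree at most $m$. We use the same symbol for its image. A *Bézier curve* is the restriction of such a map to $[0,1]$. The two fitting problems are equivalent, since an affine change of parameter moves the nearest points to all of $P$ into $[0,1]$.

All our families are *semi-algebraic*: the shapes $\gamma_\theta$ are closed and nonempty, and $\{(p,\theta):p\in\gamma_\theta\}$ is a semi-algebraic set of constant complexity. We work in the real RAM, with roots of constant-degree polynomials. In constant dimension, quantifier elimination preserves constant complexity. Also, a cylindrical decomposition for $s$ polynomials of constant degree, with sample points, can be computed in $s^{O(1)}$ time [BPR06].

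We write $D(a,r)$ for the open disc in $\mathbb C$ with center $a$ and radius $r$.

### 2.2. The Quintic Case

The following example shows the obstacle. Let $P=\{(1,0),\dots,(n,0)\}$ and
$$\gamma_i(t)=\bigl(i+t/2+Lt(t^2-1)^2,\; t^2-1\bigr).$$
If $|t^2-1|<1/2$, then the first coordinate differs from $i$ by at least $|t|/2>1/3$. So $(i,0)$ is at distance at least $1/3$ from $\gamma_i$. Every other point of $P$ is within distance $\sqrt{n/L}$ of the part $|t|\ge1$.

Letting $L\to\infty$, we see that a coreset must contain every point of $P$. The curve has hairpins near $t=\pm1$, and the point $(i,0)$ lies in the gap between them.

## 3. Isolating a Point Requires Two Hairpins

**Definition 3.1.** Let $K\ge 1$. A set $Q$ is *$K$-fragile* for a family $\mathcal F$ if every $p\in Q$ has a *witness* $\gamma_p\in\mathcal F$ such that
$$\mathrm{dist}(p,\gamma_p)>K\,\mathrm{dist}(q,\gamma_p)\qquad\text{for all } q\in Q\setminus\{p\}.$$

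This is a multiplicative version of a co-matching [FPST19]. Subsets of fragile sets are fragile. We show that in a large fragile set, some witness looks like the curve of Section 2.2.

We need two technical lemmas. The first is a doubling inequality for algebraic functions, of the kind studied by Roytvarf and Yomdin [RY97].

**Lemma 3.2.** *For every $k$ and $0<\eta<1$ there is a constant $C$ with the following property. Let $\psi$ be holomorphic on $D(0,2)$, with no zero in $D(0,\eta)$. Suppose that $H(t,\psi(t))\equiv0$ for a nonzero polynomial $H$ of degree at most $k$. Then $\max_{|t|\le1}|\psi(t)|\le C|\psi(0)|$.*

*Proof.* Otherwise there are such pairs $(\psi_i,H_i)$ with $\max_{|t|\le1}|\psi_i|=1$ and $\psi_i(0)\to0$. After normalizing and passing to a subsequence, $H_i\to H\ne0$. Let $a(t)$ be the leading coefficient of $H(t,w)$ in $w$.

Let $E$ consist of a circle $|t|=\rho\in(1,2)$ and a radial segment joining it to the unit circle, both avoiding the roots of $a$. There is $R>1$ such that $H(t,w)\neq0$ for $t\in E$ and $|w|=R$. The same holds for $H_i$ when $i$ is large, so $|\psi_i|\ne R$ on $E$. Since $E$ is connected and meets the unit circle, $|\psi_i|<R$ on $E$. By the maximum principle, $|\psi_i|<R$ on $D(0,\rho)$.

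By Montel's theorem, a subsequence converges to some $\psi$ with $\psi(0)=0$ and $\max_{|t|\le1}|\psi|=1$. But the $\psi_i$ have no zero in $D(0,\eta)$, so Hurwitz's theorem gives $\psi\equiv0$, a contradiction. ∎

**Lemma 3.3.** *Let $V\subset[0,2^L)$ have pairwise distances at least $1$, and let $|V|>2(L+1)^{3h}$. Then some $v\in V$ has, on each side, $h$ points of $V$ whose distances $r_1,\dots,r_h$ from $v$ satisfy $r_{j+1}\ge2r_j$.*

*Proof.* Consider the tree of dyadic intervals, with leaves of length one. A node is *branching* if both its halves meet $V$. A point of $V$ is determined by the depths at which its path turns right at a branching node. So at most $(L+1)^{3h}$ points make fewer than $3h$ such turns. The same holds for left turns, so some $v$ makes at least $3h$ turns of each kind.

Let its right turns be at nodes of lengths $\ell_1>\ell_2>\cdots$, and pick $a_i\in V$ in the left half of the $i$th node. Then $\ell_{i+1}/2<v-a_i<\ell_i$. Hence $v-a_{i+3}<\ell_{i+1}/4<(v-a_i)/2$, and we take every third $a_i$. The other side is symmetric. ∎

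**Lemma 3.4.** *Let $I$ be $\mathbb R$ or $[0,1]$, and fix $d$ linearly independent linear functionals of norm one. There are constants $A$ and $c$ such that the following holds for all $K\ge A$.*

*Let $Q\subseteq P$ be $K$-fragile, with witnesses $\gamma_p:I\to\mathbb R^d$ of degree $m$, and let $|Q|>c\log^c\Delta$. Then there are $p\in Q$, one of the functionals $x$, a number $v$, and $t_-,t_+\in I$ with the properties below. Here $\gamma=\gamma_p$ and $\delta=\mathrm{dist}(p,\gamma)/K$.*

(i) *We have $x(\gamma(t_-))<v<x(\gamma(t_+))$ and $|v-x(p)|\le\delta$. Also, $\|\gamma(t_\pm)-p\|\le A\operatorname{diam}Q$.*

(ii) *If $t_+$ is not an endpoint of $I$, then it is a local minimum of $x\circ\gamma$, and there are $s>0$ and $\zeta\in\mathbb C$ with*
$$\|\gamma'(t_+)\|\le \frac{A\delta}{s},\qquad \sup_I\|\gamma'\|\ge\frac{K\delta}{As},\qquad |\zeta-t_+|\le As,\qquad\|\gamma(\zeta)-p\|\le A\delta .$$
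*The same holds for $t_-$, with a local maximum.*

*Proof.* No constant in this proof depends on $K$.

*Moving the points onto one arc.* Put $\delta_p=\mathrm{dist}(p,\gamma_p)/K>0$. By the triangle inequality, $\|p-q\|>(K-1)\delta_p$ for distinct $p,q\in Q$. Let $p_0$ minimize $\delta_p$, let $\Gamma=\gamma_{p_0}$, and discard $p_0$. For each remaining $q$, let $\bar q$ be a nearest point on $\Gamma$, so that $\|q-\bar q\|<\delta_{p_0}$. For $K\ge5$, this changes pairwise distances by a factor of at most two. Moreover,
$$\mathrm{dist}(\bar p,\gamma_p)\ge(K-1)\delta_p,\qquad \mathrm{dist}(\bar q,\gamma_p)\le2\delta_p\quad(q\ne p).\tag{3.1}$$

Cut $I$ into $O(1)$ intervals such that, on each, one functional $x$ maximizes $|x(\Gamma')|$, and $x(\Gamma')$ does not change sign. Keep only the points of the most populated arc. On it, $\|\Gamma'\|\le A_1|x(\Gamma')|$ for a constant $A_1$. The arc is therefore an $A_1$-Lipschitz function of $\xi=x\circ\Gamma$, and the values $x(\bar q)$ are $\Omega(1)$-separated.

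*Choosing $p$.* Let $W$ consist of the complex critical values of $\xi$, together with the smallest and largest $x(\bar q)$. Discard the $O(1)$ values $x(\bar q)$ within distance $1$ of $W$. The others are within $O(\Delta)$ of $W$. Those whose distance from $W$ is in $[2^i,2^{i+1})$ are covered by $O(A_2)$ intervals of length $2^i/A_2$, where the constant $A_2>2$ is fixed below. So there is a set $V$ of $\Omega(|Q|/\log\Delta)$ values, lying in an interval of some length $\ell$, all at distance at least $A_2\ell$ from $W$.

Apply Lemma 3.3 to a scaled copy of $V$, with a constant $h$ fixed below. This gives $v=x(\bar p)$, and we put $\gamma=\gamma_p$ and $\delta=\delta_p$. The disc $D(v,A_2\ell)$ avoids $W$, so the inverse of $\xi$ along our arc extends holomorphically to it. Define
$$\Phi(w)=\Gamma(\xi^{-1}(v+w)),\qquad X=x\circ\gamma-v,\qquad\psi=\gamma-\Phi\circ X.$$
The map $\Phi$ is $A_1$-Lipschitz for real $|w|<A_2\ell$, and $\Phi(0)=\bar p$. The map $\psi$ is holomorphic on $U=\{t\in\mathbb C:|X(t)|<A_2\ell\}$. It measures how far $\gamma$ strays from the arc.

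*Choosing a scale.* The $i$th coordinate of $\psi$ satisfies $H_i(t,\psi_i(t))=0$, where
$$H_i(t,w)=\prod_{u:\ \xi(u)=v+X(t)}\bigl(w-\gamma_i(t)+\Gamma_i(u)\bigr),$$
with roots $u$ counted with multiplicity. This is a polynomial, monic in $w$, whose degree is bounded in terms of $m$. Write $H_i=w^a\widetilde H_i$ with $\widetilde H_i(t,0)\not\equiv0$. Every isolated zero of $\psi_i$ is a root of $\widetilde H_i(t,0)$. We can therefore fix $h=h(m,d)\geq 2$ larger than the total number of isolated zeros of $\psi_1,\dots,\psi_d$.

Let $v+r_1,\dots,v+r_h$ be the points to the right of $v$ given by Lemma 3.3. The discs $D(r_j,r_j/4)$ are disjoint. So for some $r=r_j$, no isolated zero of any $\psi_i$ is mapped by $X$ into $D(r,r/4)$. We have $r=\Omega(K\delta)$ and $r\le\min(\ell,2\operatorname{diam}Q)$. By (3.1), some $t_0\in I$ has $\|\gamma(t_0)-\Phi(r)\|\le2\delta$. For large $K$, it follows that
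$$|X(t_0)-r|\le2\delta\le r/8,\qquad\|\psi(t_0)\|\le 2\delta+2A_1\delta.$$

*Following the curve.* The polynomial $X$ is not constant, since the points to the left of $v$ give it negative values. Let $J$ be the component of $\{t\in I:|X(t)|\le2r\}$ that contains $t_0$. It is a compact interval of length $s>0$. All norms on the polynomials of degree at most $m$ are equivalent, so for some $A_3=A_3(m)\geq2$,
$$|X|\le A_3r\quad\text{and}\quad|X'|\le A_3r/s\qquad\text{on } D(t_0,4ms).$$
Fix $A_2=A_3+1$, so that this disc lies in $U$.

The polynomial $X$ maps $D(t_0,s/(8A_3))$ into $D(r,r/4)$. Hence each $\psi_i$ either vanishes identically on the large disc or has no zero in the small one. Lemma 3.2 and Cauchy's estimate give
$$\|\psi(t)\|=O(\delta)\ \text{ for } |t-t_0|\le2ms,\qquad\|\psi'(t)\|=O(\delta/s)\ \text{ for } t\in J.\tag{3.2}$$

At a root $t$ of $X$ we have $\psi(t)=\gamma(t)-\bar p$. By (3.1) and (3.2), $X$ has no root in $J$ when $K$ is large. So $X>0$ on $J$. Also, $\gamma(J)$ lies within $O(r)$ of $p$. If $J$ contains an endpoint of $I$, we take that endpoint as $t_+$.

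Otherwise $X=2r$ at both ends of $J$, while $X(t_0)\le9r/8$. Let $t_+$ minimize $X$ on $J$. Then $X'(t_+)=0$, so $\gamma'(t_+)=\psi'(t_+)$, which has norm $O(\delta/s)$. Somewhere in $J$ we have $\|\gamma'\|\ge|X'|\ge7r/(8s)=\Omega(K\delta/s)$.

Finally, let $a$ be an end of $J$. Since $X(a)/X(t_0)\ge16/9$, some complex root $\zeta$ of $X$ has $|a-\zeta|\ge(16/9)^{1/m}|t_0-\zeta|$. This forces $|t_0-\zeta|\le2ms$, and (3.2) gives $\|\gamma(\zeta)-p\|=O(\delta)$.

The points to the left of $v$ yield $t_-$ in the same way. ∎

## 4. The Reduction

We first show that large fragile sets are the only obstruction to coresets. The proof combines sensitivity sampling [LS10, FL11] with the leave-one-out argument of [GW01]. It plays the role of the peeling argument in [VX12].

**Lemma 4.1.** *Let $\mathcal F$ be a semi-algebraic family and let $P'\subseteq P$. Suppose that every $K$-fragile subset of $P'$ has at most $M\geq1$ points. Then an $\varepsilon$-coreset of $P'$ for $\mathcal F$, of size $T=\mathrm{poly}(K,M,\log\Delta,1/\varepsilon)$, can be computed with high probability in $O(|P'|T)$ time.*

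*Proof.* Let $Y\subseteq P'$, and let $R$ consist of $r=100M$ independent uniform samples from $Y$. Call $p$ *unsafe* for $R$ if some $\gamma\in\mathcal F$ has $\mathrm{dist}(p,\gamma)>K\max_{q\in R}\mathrm{dist}(q,\gamma)$. This can be tested in $M^{O(1)}$ time. Let $\pi(p)$ be the probability that $p$ is unsafe.

Among $r+1$ samples, those that are unsafe for the other $r$ are distinct and form a fragile set. By symmetry, the average of $\pi$ over $Y$ is at most $M/(r+1)<1/100$. So at least nine tenths of $Y$ have $\pi(p)\le1/10$. Using $O(\log\Delta)$ trials, we select a subset of $Y$ that, with high probability, contains all these points and no point with $\pi(p)>1/2$.

Fix a selected $p$ and any $\gamma\in\mathcal F$. With probability at least $2/3$, we have $\nu_R(\gamma)\le3r\,\nu_Y(\gamma)/|Y|$. So this holds for some $R$ for which $p$ is not unsafe. Therefore
$$\mathrm{dist}(p,\gamma)^z\le\sigma_p\,\nu_{P'}(\gamma),\qquad\text{where }\sigma_p=3rK^z/|Y|.$$
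Start with $Y=P'$, remove the selected points, and repeat. After $O(\log n)$ rounds every point has a value $\sigma_p$, and $\Sigma=\sum_p\sigma_p=O(K^zM\log n)$.

Now sample points with probabilities $\sigma_p/\Sigma$. Shapes of price zero need no attention. For any other $\gamma$, the function $p\mapsto\mathrm{dist}(p,\gamma)^z/(\sigma_p\nu_{P'}(\gamma))$ takes values in $[0,1]$ and has mean $1/\Sigma$. As functions of $(p,\sigma_p)$, these belong to a semi-algebraic class, so their pseudo-dimension is constant. Hence $s=O((\Sigma/\varepsilon)^2\log\Delta)$ samples estimate all their means within $\varepsilon/\Sigma$, with high probability [LLS01]. Giving each sample $p$ the weight $\Sigma/(s\sigma_p)$ yields the coreset. ∎

Next, we localize this construction. Build a quadtree for $P$, of depth $O(\log\Delta)$, whose leaves have diameter less than one. We keep only its $O(n\log\Delta)$ nonempty cells. For a cell $\square$, let $B(\square)$ be the concentric ball of radius $(A+1)\operatorname{diam}\square$, where $A$ is a sufficiently large constant.

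**Definition 4.2.** A semi-algebraic family $\mathcal F$ is *$(g,K,M)$-tame* if one can assign to each cell a subfamily $\mathcal F_\square$, given by an explicit semi-algebraic condition of constant complexity, such that:

(a) Every subset of $P\cap\square$ that is $K$-fragile for $\mathcal F_\square$ has at most $M$ points.

(b) Among any $g+1$ cells with pairwise disjoint balls, every $\gamma\in\mathcal F$ belongs to $\mathcal F_\square$ for at least one of them.

**The construction.** For each internal cell, use Lemma 4.1 to compute an $\varepsilon$-coreset of $P\cap\square$ for $\mathcal F_\square$. A leaf is represented exactly by one weighted point.

For each $g$-tuple of input points, called *anchors*, descend from the root. Split an internal cell whenever the concentric ball $3B(\square)$ contains an anchor. Each anchor splits $O(1)$ cells per level, so this partitions $P$ among $O(\log\Delta)$ cells. Let $S$ be the union of their coresets. Let $\mathcal G\subseteq\mathcal F$ be the intersection of the families $\mathcal F_\square$ over the internal cells of the partition.

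**Theorem 4.3.** *Let $\mathcal F$ be $(g,K,M)$-tame, with $g$ constant. For some $T=\mathrm{poly}(K,M,\log\Delta,1/\varepsilon)$, the construction produces $n^g$ pairs $(S,\mathcal G)$, each of size at most $T$, in $O((n+n^g)T)$ time. The families $\mathcal G$ cover $\mathcal F$. With high probability, each $S$ is an $\varepsilon$-coreset of $P$ for its $\mathcal G$.*

*Proof.* Only the covering needs an argument. Fix $\gamma\in\mathcal F$, and call a cell *wild* if $\gamma\notin\mathcal F_\square$. Choose a smallest wild cell, and place an anchor at one of its input points. Discard all wild cells whose balls meet its ball, and repeat. By (b), this stops after at most $g$ steps. Choose any remaining anchors arbitrarily.

The ball of each wild cell $\square$ meets a ball that is no larger and contains an anchor. So $3B(\square)$ contains that anchor. Hence no internal cell of the partition is wild, and $\gamma\in\mathcal G$. ∎

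## 5. A Slow Approximation Algorithm

Each small instance is solved by rounding its terms, as in [Har07]. We treat the rounding scale as an additional variable, so that no initial estimate of the optimum is needed.

**Lemma 5.1.** *Let $S$ consist of at most $s$ weighted points. Let $\mathcal G$ be a subfamily of a semi-algebraic family, defined by at most $s$ conditions of constant complexity. In $(s/\varepsilon)^{O(1)}$ time, one can $(1+\varepsilon)$-approximately minimize $\nu_S$ over $\mathcal G$, or report that $\mathcal G$ is empty.*

*Proof.* Let $a_i(\gamma)$ be the terms of $\nu_S(\gamma)$, and let $b=\lceil3s/\varepsilon\rceil$. For $\gamma\in\mathcal G$ and a positive $\lambda\ge\max_ia_i(\gamma)$, put
$$U(\gamma,\lambda)=\frac\lambda b\sum_i\lceil b\,a_i(\gamma)/\lambda\rceil .$$
Then $\nu_S\le U\le\nu_S+\varepsilon\lambda/3$. Taking $\lambda$ just above $\nu_S(\gamma)$ shows that $\inf U\le(1+\varepsilon/3)\inf\nu_S$.

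Compute a cylindrical decomposition, with $\lambda$ as the first coordinate, adapted to $\mathcal G$, to $\lambda>0$, and to the conditions $a_i(\gamma)\le j\lambda/b$ for $0\le j\le b$. On each cell in the domain of $U$, the function $U$ is a constant multiple of $\lambda$, and $\lambda$ ranges over a known interval. We can therefore choose a cell and a value of $\lambda$ that minimize $U$ within a factor of $1+\varepsilon/3$, or bring it below the threshold if $\inf U=0$. Return a point of the cell above this value. ∎

## 6. The Main Result and Some Applications

Run Lemma 5.1 on every pair from Theorem 4.3, and return the shape of smallest estimated price. After rescaling $\varepsilon$, this gives a $(1+\varepsilon)$-approximation for any tame family, in time $(n+n^g)\,\mathrm{poly}(K,M,\log\Delta,1/\varepsilon)$. If $g=0$, we also get a single coreset for the whole family. It remains to prove tameness.

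Let $x$ be a linear functional. A polynomial curve $\gamma$ has an *$x$-gap* in a ball $B$ if $x\circ\gamma$ has a local minimum $t_+$ and a local maximum $t_-$ such that $\gamma(t_\pm)\in B$ and $x(\gamma(t_-))<x(\gamma(t_+))$.

**Lemma 6.1.** *If a curve of degree $m$ has $x$-gaps in $j\ge1$ pairwise disjoint balls, then $2j+3\le m$.*

*Proof.* The gaps give $j$ distinct local minima and $j$ distinct local maxima of $x\circ\gamma$. Take the gap whose minimum is lowest, and walk from its $t_-$ toward its $t_+$. The first local minimum encountered is lower than $x(\gamma(t_-))$, so it is none of the $j$ minima. Symmetrically, there is an additional local maximum. Hence $2j+2\le m-1$. ∎

**Theorem 6.2.** *Let $P$ consist of $n$ points in $\mathbb R^d$ with spread at most $\Delta$. A Bézier curve of degree $m$ that is a $(1+\varepsilon)$-approximate $L_1$-fit, or $L_2$-fit, to $P$ can be computed with high probability in time*
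$$\bigl(n+n^{\lfloor(m-3)/2\rfloor}\bigr)\,\mathrm{poly}(\log\Delta,1/\varepsilon).$$
*For $m\le4$, one also obtains an $\varepsilon$-coreset of size $\mathrm{poly}(\log\Delta,1/\varepsilon)$ for all polynomial curves of degree $m$. For $m\ge5$ and $d\ge2$, a coreset may need all $n$ points, even when $\Delta=n$.*

*Proof.* Let $g=\max(0,\lfloor(m-3)/2\rfloor)$. Fix $(g+1)(d-1)+1$ functionals of norm one, any $d$ of which are independent. Let $\mathcal F_\square$ consist of the polynomial curves that have no $x$-gap in $B(\square)$ for at least $d$ of these functionals $x$. This is a first-order condition of constant size.

Suppose that $\gamma\notin\mathcal F_\square$ for $g+1$ cells with disjoint balls. In each ball, at most $d-1$ functionals have no gap. So one functional has a gap in all $g+1$ balls, contradicting Lemma 6.1. This proves (b).

For (a), let $A$ and $c$ be valid in Lemma 3.4 for every $d$ of the functionals, and let $K=A$. Let $Q\subseteq P\cap\square$ be $K$-fragile for $\mathcal F_\square$. For a constant fraction of $Q$, the witnesses share the same $d$ functionals without a gap. If this subset had more than $c\log^c\Delta$ points, Lemma 3.4 with $I=\mathbb R$ would give a gap in $B(\square)$ for one of these functionals. So $|Q|=O(\log^c\Delta)$.

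The last assertion was proved in Section 2.2. ∎

### 6.1. Applications

#### 6.1.1. Orthogonal Distance Regression

In polynomial regression with errors in both variables, one measures the Euclidean distance from a point to the graph.

**Theorem 6.3.** *For every fixed $m$, the planar graphs of polynomials of degree at most $m$ have $\varepsilon$-coresets of size $\widetilde O(1)$. Such a coreset, and a $(1+\varepsilon)$-approximate fit, can be computed with high probability in $\widetilde O(n)$ time.*

*Proof.* Take $g=0$, $\mathcal F_\square=\mathcal F$ and $K=A^2+A+2$. Suppose that a fragile set is large enough for Lemma 3.4, and apply the lemma with the two coordinate functionals. Write $\gamma(t)=(t,q(t))$ and $p=(p_1,p_2)$.

The first coordinate has no local extremum, so $x$ is the second. Since $\|\gamma'\|\ge1$, part (ii) gives $s\le A\delta$. It also gives $|\zeta-p_1|\le A\delta$, and hence $|t_\pm-p_1|\le(A^2+A)\delta$. Some $t$ between $t_-$ and $t_+$ has $q(t)=v$. Thus $K\delta=\mathrm{dist}(p,\gamma)\le(A^2+A+1)\delta$, a contradiction. ∎

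#### 6.1.2. Fitting an Ellipse

**Theorem 6.4.** *The conclusions of Theorem 6.3 hold for the family of ellipses in $\mathbb R^d$.*

*Proof.* Suppose that there is a $K$-fragile set of more than $c\log^c\Delta$ points, for large constants $K$ and $c$. We follow the proof of Lemma 3.4.

Parametrize $\Gamma$ by its angle, so that $\xi(u)=\alpha+\beta\cos(u-u_0)$. This map is a covering of $\mathbb C$ away from its critical values $\alpha\pm\beta$, so $\Phi$ is defined as before. In $H_i$, take the product over the two solutions $u$ modulo $2\pi$. The result is a quadratic polynomial in $w$, $X$ and $\gamma_i$, monic in $w$.

On the witness $\gamma$, the function $X$ is a sinusoid that takes both signs. Split $\gamma$ into two halves, on each of which $X$ is monotone and has a root. Use $2h$ points to the right of $v$, so that $h$ of them are within $2\delta$ of the same half. Parametrize this half by the angle $\theta_0+16\arctan t$, for $t\in I=[-\tan\frac\pi{32},\tan\frac\pi{32}]\subset[-\frac1{10},\frac1{10}]$. Then $\gamma$ is a polynomial map of degree $16$ divided by $(1+t^2)^8$.

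Clear the denominators in $H_i$, restrict $U$ to $D(0,1/2)$, and replace $D(t_0,4ms)$ by $D(t_0,2s)\subseteq D(0,1/2)$. The denominator is bounded above and below there, so the estimates on $X$ and $X'$ still hold. We obtain $\|\psi\|=O(\delta)$ on $J$, and so $X$ has no root in $J$. But $X$ is monotone on $I$, so $J$ contains its root, a contradiction. ∎

#### 6.1.3. Curves of Any Degree with Bounded Speed Ratio

**Theorem 6.5.** *Fix any $m$, and let $\kappa\ge1$. Among the Bézier curves of degree $m$ with $\max_{[0,1]}\|\gamma'\|\le\kappa\min_{[0,1]}\|\gamma'\|$, a $(1+\varepsilon)$-approximate fit can be computed with high probability in $n\,\mathrm{poly}(\kappa,\log\Delta,1/\varepsilon)$ time.*

*Proof.* Let $\mathcal F_\square$ consist of the curves with $\gamma(0)\notin B(\square)$. Then (b) holds with $g=1$. Take $K=2A^2\kappa$, and apply Lemma 3.4 to a large fragile set in $\square$. The two speed estimates in (ii) cannot both hold, so $t_-$ and $t_+$ are endpoints of $[0,1]$. They are distinct, so one of them is $0$. Then $\gamma(0)\in B(\square)$, a contradiction. This proves (a). ∎

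**Remark 6.6.** Without a bound on the spread, cubics have no coresets. Let $u_j=b^j$, $p_j=(Lu_j^3,u_j)$ and $\gamma_i(t)=(L(t^3+u_i^2t),t)$. As $L\to\infty$, the distance from $p_j$ to $\gamma_i$ tends to $u_j-t$, where $t^3+u_i^2t=u_j^3$. This exceeds $u_i/4$ for $j=i$. Otherwise it is at most $\min(u_j,u_i^2/u_j)\le u_i/b$. A distant curve shows that a coreset has total weight at most $2n$. So for $b\ge100n$, a coreset cannot omit any $p_i$.

## 7. A Lower Bound

We reduce from *binary constraint satisfaction*. There are $k$ variables over $\{1,\dots,N\}$, forming the vertices of a simple $3$-regular bipartite graph. Each edge has a list of allowed pairs of values. Finding a clique of size $k'$ in an $N$-vertex graph reduces to this problem with $k=O(k'^2)$; see [KMPS24].

In this section $d=2$, the constraint graph is fixed, and $N\to\infty$. Hidden constants may depend on the graph and on the degree or number of pieces, but all exponents of $N$ are absolute. We use any fixed norm on the coefficients of a curve.

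### 7.1. Holding a Curve in Place

Call a curve $\beta$ of degree $m$ *proper* if it lies on no algebraic curve of degree less than $m$. Equivalently, it has degree exactly $m$ and is birational onto its image. A *$b$-frame* of $\beta$ is a set of $bm^2+1$ points on it, each having a unique complex parameter, at which the first coordinate of $\beta'$ is nonzero. These conditions exclude only finitely many points.

**Lemma 7.1.** *Let $\beta_1,\dots,\beta_G$ be proper curves of degree $m$ with distinct images, and fix a $b$-frame of each. Suppose that $b$ curves of degree $m$ together pass within distance $\eta$ of every frame point, where $\eta\to0$. Then $G$ distinct curves among them satisfy $\|\gamma_i-\beta_i\|=o(1)$, after affine changes of parameter. If $\beta_i'$ has no complex zero, the bound improves to $O(\eta)$.*

*Proof.* Fix $\beta=\beta_i$. One of the curves, $\gamma$, passes near $m^2+1$ of its frame points $\beta(t_j)$. We argue along subsequences, so these points may be taken as fixed.

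The curve $\gamma$ satisfies a polynomial equation of degree at most $m$ and norm one. Any limit $f$ of these polynomials vanishes at the points $\beta(t_j)$, so $f\circ\beta\equiv0$. Thus $f$ is the irreducible equation of $\beta$. In particular, one curve $\gamma$ cannot serve two different $\beta_i$.

Reparametrize $\gamma$ so that $\gamma(0)$ is near $\beta(t_1)$ and $\max_{[0,1]}\|\gamma(t)-\gamma(0)\|=1$. A subsequence converges to a nonconstant curve on $\{f=0\}$. By birationality, the limit is $\beta\circ\varphi$ for a real rational function $\varphi$. The limit is a polynomial map of degree at most $m$, so $\varphi$ is affine. This proves the first claim.

Now $\gamma$ passes near $\beta(t_j)$ at a parameter tending to $t_j$. By a further affine change, tending to the identity, we make the first two such parameters exactly $t_1$ and $t_2$. Put $\sigma=\gamma-\beta$, and suppose that $\|\sigma\|/\eta\to\infty$. Let $\sigma^*\neq0$ be a limit of $\sigma/\|\sigma\|$.

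Then $\sigma^*(t_1)=\sigma^*(t_2)=0$. A first-order expansion gives $\det(\sigma^*,\beta')=0$ at every $t_j$. This determinant has degree less than $2m\le m^2+1$, so it vanishes identically. If $\beta'$ has no complex zero, then $\sigma^*=q\beta'$ for a polynomial $q$ of degree at most one. But $q$ has two roots, a contradiction. ∎

### 7.2. The Gadgets

**Wires.** Create a *wire* for each variable, and a *twin* for each wire. A wire $w$ has a list of values $L_w$. This list is $\{1,\dots,N\}$ on one side of the bipartition, and $\{N,2N,\dots,N^2\}$ on the other. Twins have the negated lists.

Split the edges into perfect matchings $M_1,M_2,M_3$, and copy each edge to the twins. For $e=\{w,w'\}$ in these matchings, a number in $L_w+L_{w'}$ determines both summands. Let $L_e$ contain the sums that encode allowed pairs. Let $M_0=M_4$ match every wire with its twin.

**Quartics.** Give the $2k$ wires distinct powers of two $h_w$ as heights, and put $h_e=(h_w+h_{w'})/2$. For each $e=\{w,w'\}\in M_i$ and each $s=\pm1$ with $0<2i+s<8$, define a *gadget*
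$$\beta(t)=\Bigl(2i+s-s(t^2-1)^2,\ \ h_e+t\,\frac{h_w-h_{w'}}2\Bigr).$$
There are $G=8k$ gadgets. They are proper quartics with distinct images, and their derivatives never vanish.

The first coordinate of a gadget has local extrema at $t=0,\pm1$, which we call its *tips*. For $s=1$, the tips at $\pm1$ are maxima and the tip at $0$ is a minimum. For $s=-1$ this is reversed. The tips lie at the following points:

- $11k$ *junctions*. These are $(2i+1,h_w)$ for $0\le i\le3$, with list $L_w$, and $(2i,h_e)$ for $1\le i\le3$ and $e\in M_i$, with list $L_e$.
- $2k$ *terminals*. These are $(2i,h_e)$ for $i\in\{0,4\}$ and $e\in M_i$.

If $\beta(t)$ is such a point, then $t$ is rational and $(t^2-1)^2$ is an integer at most $7$. So $t\in\{0,\pm1\}$. Consequently a terminal lies on one gadget, and a junction lies on exactly two, once as a maximum and once as a minimum.

**Perturbations.** Write $\beta=(\beta^x,\beta^y)$. Let $\gamma=\beta+\sigma$, where $\sigma$ is small and has degree four, and put
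$$D=\sigma^x-\frac{(\beta^x)'}{(\beta^y)'}\,\sigma^y .$$
Division by the cubic $(\beta^x)'$ shows that every polynomial $D$ of degree at most seven arises this way, with $\|\sigma\|=O(\|D\|)$. For fixed $t_0$ and bounded $t$, Taylor expansion gives
$$\gamma^x(t)-\beta^x(t_0)=D(t_0)+O\bigl(\|\sigma\|^2+|\gamma^y(t)-\beta^y(t_0)|\bigr).\tag{7.1}$$
At a tip $t_0$, we have exactly $\gamma^x(t_0)=\beta^x(t_0)+D(t_0)$. The nearby extreme value of $\gamma^x$ differs from this by $O(\|\sigma\|^2)$.

The triple $(3/2,4,5)$ satisfies $\prod_j(1-\alpha_j^{-2})=1/2$. Choose a nearby algebraic solution $(\alpha_1,\alpha_2,\alpha_3)$ such that no point $\beta(\pm\alpha_j)$ lies on a second gadget. This is possible because gadgets meet in finitely many points. The even polynomial $\Pi(t)=\prod_j(t^2-\alpha_j^2)$ satisfies $\Pi(0)=2\Pi(1)$. Hence the functional
$$\Lambda(D)=D(1)+D(-1)-D(0)$$
vanishes on $\Pi$ and on $t\Pi$. On polynomials of degree at most seven, it is therefore a fixed linear combination of the six values $D(\pm\alpha_j)$. Its coefficients sum to $\Lambda(1)=1$.

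**The points.** Let $\lambda=N^{-30}$. We measure *squeezed distance* $\mathrm{dist}^*$, which is Euclidean distance after multiplying the second coordinate by $N^{-23}$. Each point $p$ receives a tolerance $\tau_p$.

- *Pins*, with $\tau_p=N^{-56}$. For each gadget, take the six points $\beta(\pm\alpha_j)-(3s\lambda,0)$. If $\beta(0)$ is a terminal, add $\beta(0)+(s\lambda,0)$.
- *Fences*, with $\tau_p=N^{-32}$. For a junction $q$ with list $L$, take the points $q+(j\lambda,0)$ for all integers $|j|\le N^4$ with $j/2\notin L$.
- *Frames*, with $\tau_p=N^{-51}$. Take a $b$-frame of each gadget, with rational parameters in $(-6,6)$. The constant $b$ is fixed later.

**Lemma 7.2.** *If the instance is satisfiable, then there are quartics $\gamma_j=\beta_j+O(N^{-28})$, one per gadget, such that $Z=\bigcup_j\gamma_j([-6,6])$ satisfies $\sum_p\mathrm{dist}^*(p,Z)/\tau_p=O(1)$.*

*Proof.* Let $a_w\in L_w$ encode a solution, with negated values on the twins. For each gadget, take $D=-3s\lambda+q\Pi$, where the linear polynomial $q$ is chosen so that
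$$D(1)=(2a_w-s)\lambda,\qquad D(-1)=(2a_{w'}-s)\lambda .$$
Since $\Lambda(D)=-3s\lambda$, we get $D(0)=(2a_w+2a_{w'}+s)\lambda$. Also, $\|\sigma\|=O(N^2\lambda)=O(N^{-28})$.

By (7.1), each pin is at horizontal distance $O(N^{-56})$ from $Z$. Each frame point is at vertical distance $O(N^{-28})$, which is squeezed distance $O(N^{-51})$.

At a junction, the maximum tip moves right by $(2a-1)\lambda$ and the minimum tip by $(2a+1)\lambda$, for some $a$ in its list. No fence point lies strictly between them. So one of the two gadgets reaches the abscissa of each fence point, at vertical distance $O(\sqrt{N^4\lambda})=O(N^{-13})$. The $O(N^4)$ fence points thus have total squeezed distance $O(N^{-32})$. ∎

**Lemma 7.3.** *Let $\gamma_j=\beta_j+O(N^{-27})$ be quartics, one per gadget. Suppose that every pin and fence point $p$ is within squeezed distance $2N\tau_p$ of their union. Then, for large $N$, the instance is satisfiable.*

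*Proof.* Call $D(t_0)/\lambda$ the *offset* of a tip $t_0$. All offsets are $O(N^3)$.

A pin is within Euclidean distance $O(N^{-32})=o(\lambda)$ of the union, and only its own gadget comes near it. By (7.1), each gadget has $\Lambda(D)=-3s\lambda+o(\lambda)$. In other words, the sum of the offsets of its minima, minus that of its maxima, is $3+o(1)$. Likewise, the terminal pins make each terminal contribute $1+o(1)$ to this signed sum.

Let $u_q$ and $v_q$ be the offsets of the maximum and the minimum at a junction $q$. Summing over all gadgets gives
$$\sum_q(v_q-u_q)=24k-2k+o(1)=2\cdot11k+o(1).\tag{7.2}$$

A fence point of $q$ is within $o(\lambda)$ horizontally, and $o(1)$ vertically, of a point of the union. That point must be near one of the two tips at $q$. So every fence index $j$ satisfies $j\le u_q+o(1)$ or $j\ge v_q-o(1)$. All odd integers in $[-N^4,N^4]$ are fence indices, and therefore $v_q-u_q\le2+o(1)$.

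By (7.2), this is tight at each of the $11k$ junctions. Hence $u_q=2a_q-1+o(1)$ and $v_q=2a_q+1+o(1)$, for some $a_q$ in the list of $q$.

For $e=\{w,w'\}\in M_i$ with $1\le i\le3$, the relations of its two gadgets now read
$$a_{(2i-1,h_w)}+a_{(2i-1,h_{w'})}=a_{(2i,h_e)}=a_{(2i+1,h_w)}+a_{(2i+1,h_{w'})}.$$
Sums determine their summands, so each wire carries a single value. Since $a_{(2i,h_e)}\in L_e$, these values satisfy every constraint. ∎

### 7.3. Joining the Gadgets

**Theorem 7.4.** *Let $m>40k$ and $e\ge1$. Suppose that the optimal $L_1$ or $L_2$ price of a planar Bézier curve of degree $m$ can be approximated within a factor of $n^{1/300}$ in $O(n^e)$ time, for multisets of $n$ points with integer coordinates in $[-n^2,n^2]$. Then the constraint satisfaction problem with $k$ variables can be solved in $O(N^{536e})$ time.*

*The same holds for quartic splines with any fixed number $b\ge80k$ of pieces, under any continuity requirement up to $C^3$.*

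*Proof.* In each case we extend the point set so that the following hold.

- (Y) If the instance is satisfiable, some shape $\gamma$ has $\sum_p\mathrm{dist}^*(p,\gamma)/\tau_p=O(1)$.
- (N) If some shape $\gamma$ has $\mathrm{dist}^*(p,\gamma)\le N\tau_p$ for all $p$, the instance is satisfiable.

*One Bézier curve.* Use $4G$-frames for the gadgets, and let $\rho=N^{-60}$. Given quartics $\gamma_1,\dots,\gamma_G$, let $H$ be the Hermite interpolant of degree less than $5G$ whose fourth-order Taylor polynomial at $t=j$ is $\rho^4\gamma_j((t-j)/\rho)$. Define
$$\gamma(t)=\rho^{-4}\Bigl(H(t)+\prod_{j=1}^G(t-j)^5\cdot\bigl(t^{m-1-5G},\,(t-1)^{m-5G}\bigr)\Bigr).$$
For the quartics of Lemma 7.2, we have $\rho^4\gamma=C+O(N^{-28})$ for a fixed curve $C$. Also, $\gamma(j+\rho t)=\gamma_j(t)+O(\rho)$ for bounded $t$.

The first coordinate of $C$ has degree $m-1$, and a zero of order exactly four at each of $1,\dots,G$. The second has degree $m$ and vanishes only at these points. The two degrees are coprime, so $C$ is proper. Add a $1$-frame of $C$, scaled by $\rho^{-4}$, with tolerance $N^{212}$. Then (Y) follows from Lemma 7.2.

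Now let $\gamma$ be any curve as in (N). It passes within Euclidean distance $N^{236}=o(\rho^{-4})$ of the new points. By Lemma 7.1, we may assume that $\rho^4\gamma=C+o(1)$. Choose small disjoint intervals $U_j$ around $j=1,\dots,G$, on which the fourth derivative of $\gamma^x$ has magnitude $\Theta(\rho^{-4})$. Only parameters in these intervals bring $\gamma$ near the original points.

Let the constant $R\ge20$ exceed the absolute coordinates of the original points by at least one. Call a component of $\{t\in U_j:|\gamma^x(t)|\le R\}$ a *visit*. By Rolle's theorem, $\gamma^x$ has at most three critical points in $U_j$, so $U_j$ contains at most four visits. A fourth divided difference shows that each visit has length $O(\rho)$. Within $O(\rho)$ of a visit, $\gamma$ differs by $O(\rho)$ from its quartic Taylor polynomial at a point of the visit.

These at most $4G$ quartics pass within $O(N^{-27})$ of the gadget frames. By Lemma 7.1, $G$ of them equal $\beta_i+O(N^{-27})$ after substitutions $t=t_i+\mu_iu$. Comparing fourth derivatives gives $|\mu_i|=\Theta(\rho)$. The corresponding visit lies at bounded $u$, since $\gamma^x$ is bounded there. So $\gamma(t_i+\mu_iu)=\beta_i(u)+o(1)$ for bounded $u$.

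In particular, $\gamma^x$ has three local extrema in a single visit of that $U_j$. It is monotone before and after them, so $U_j$ has no second visit. The $G$ chosen visits therefore occupy all $G$ intervals, and there are no other visits. Lemma 7.3 gives (N).

*Splines.* Use the arcs $\beta_j([-6,6])$ as pieces, on shifted parameter intervals. Join consecutive ones by at least nine *connector* pieces, to form a $C^3$ spline with $b$ pieces. Crossing a knot $t_i$ adds a term $a_i(t-t_i)^4$, with $a_i\in\mathbb R^2$. Between two gadgets, any five of these vectors can be solved for in terms of the others, since five such powers form a basis of the quartics. Choose the remaining vectors generically.

Each connector has at least five of these knots on one side. It is thus obtained from the gadget on its other side by adding free terms. Being proper, and having a derivative without complex zeros, are Zariski-open conditions on curves of degree exactly four. They hold when the free terms vanish, so they hold generically. Passing through a prescribed point confines the last free vector to a curve, unless the preceding knot is already at that point. So, by induction, the connectors and their extensions to $\mathbb R$ avoid the junctions, the terminals and all points $\beta(\pm\alpha_j)$.

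By Taylor's formula, the leading coefficients of the connectors between two gadgets are subject only to four moment equations. These can be solved for any four of the coefficients, since a nonzero cubic cannot have mean zero on four disjoint intervals. Generically, then, no two connectors have parallel leading coefficients, and none has a horizontal one, as the gadgets do. So the $b$ pieces lie on distinct curves.

Use a $b$-frame on every piece, with tolerance $N^{-51}$. The perturbations of Lemma 7.2 extend linearly to the connectors, which gives (Y). For (N), Lemma 7.1 forces all $b$ pieces of a solution to be within $O(N^{-27})$ of ours. The connectors stay away from the pins and fences, so Lemma 7.3 applies.

*From tolerances to multiplicities.* Multiply the second coordinates by $N^{-23}$, and round all coordinates to multiples of $N^{-100}$. Take $(N^{212}/\tau_p)^z$ copies of each $p$. This gives $n=\Theta(N^{268z})$ points. By (Y), the optimal price is $O(N^{212z})$ if the instance is satisfiable. By (N), it is $\Omega(N^{213z})$ otherwise. The ratio is $\Omega(n^{1/268})$, so the assumed algorithm distinguishes the two cases. Scaling by $N^{100}$ gives integer coordinates of size $O(N^{340})\le n^2$. ∎

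**Corollary 7.5.** *If one exponent $e$ suffices for all degrees, or for all numbers of pieces, then cliques of every fixed size in $N$-vertex graphs can be detected in $O(N^{536e})$ time.*

That conclusion would put W[1] in nonuniform FPT. There is also a quantitative version. Under the Exponential Time Hypothesis, there is $\alpha>0$ such that, for every large even $k$, our constraint satisfaction problem has no $O(N^{\alpha k/\log k})$-time algorithm [Mar10, KMPS24]. The exponent for degree $m$ is then $\Omega(m/\log m)$, within a logarithmic factor of Theorem 6.2. (For randomized algorithms, use the randomized hypothesis.) A refutation of this hypothesis has recently been claimed; see [DL26]. Theorem 7.4 and Corollary 7.5 do not depend on it.

## 8. Conclusions

For inputs of polynomial spread, the question of [Har07] has a positive answer for Bézier curves of degree at most six. Under a standard assumption, it has a negative answer for Bézier curves and splines in general. Both answers come from the gaps between facing hairpins.

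Our polylogarithmic factors have large exponents, and we make no claim of practicality. We do not know the first degree at which near-linear time becomes impossible. We also do not know whether cubics can be fitted in near-linear time independently of the spread; by Remark 6.6, a single coreset will not do this. Finally, our gadgets need three tips, so the case of cubic splines remains open.

## References

- [BBS87] P. Boggs, R. Byrd and R. Schnabel. A stable and efficient algorithm for nonlinear orthogonal distance regression. *SIAM J. Sci. Stat. Comput.*, 1987.
- [BP02] C. Borges and T. Pastva. Total least squares fitting of Bézier and B-spline curves to ordered data. *Comput. Aided Geom. Design*, 2002.
- [BPR06] S. Basu, R. Pollack and M.-F. Roy. *Algorithms in Real Algebraic Geometry*. Springer, 2006.
- [DL26] F. Dias and Y. Lima. Limits and constants of OpenAI's claimed ETH refutation. arXiv:2611.00517.
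- [EV05] M. Edwards and K. Varadarajan. No coreset, no cry: II. *FSTTCS*, 2005.
- [FL11] D. Feldman and M. Langberg. A unified framework for approximating and clustering data. *STOC*, 2011.
- [FPST19] G. Fabiański, M. Pilipczuk, S. Siebertz and S. Toruńczyk. Progressive algorithms for domination and independence. *STACS*, 2019.
- [GGS94] W. Gander, G. Golub and R. Strebel. Least-squares fitting of circles and ellipses. *BIT*, 1994.
- [GW01] B. Gärtner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.*, 2001.
- [Har04] S. Har-Peled. No coreset, no cry. *FSTTCS*, 2004.
- [Har07] S. Har-Peled. How to get close to the median shape. *Comput. Geom.*, 2007. Also *SoCG* 2006 and arXiv:2601.12529.
- [KMPS24] Karthik C. S., D. Marx, M. Pilipczuk and U. Souza. Conditional lower bounds for sparse parameterized 2-CSP: a streamlined proof. *SOSA*, 2024. arXiv:2311.05913.
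- [LLS01] Y. Li, P. Long and A. Srinivasan. Improved bounds on the sample complexity of learning. *J. Comput. Syst. Sci.*, 2001.
- [LS10] M. Langberg and L. Schulman. Universal ε-approximators for integrals. *SODA*, 2010.
- [Mar10] D. Marx. Can you beat treewidth? *Theory of Computing*, 2010.
- [RY97] N. Roytvarf and Y. Yomdin. Bernstein classes. *Ann. Inst. Fourier*, 1997.
- [VX12] K. Varadarajan and X. Xiao. A near-linear algorithm for projective clustering integer points. *SODA*, 2012.
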